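\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,microtype}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\defn\textbf
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Interpolation and Borel images in locales via regular open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's interpolation theorem for $(\kappa,\kappa)$-frames, the algebraic form of the ordered Novikov separation theorem for locales.
The tuples that admit no interpolants form a poset, and its regular open algebra refutes every inequality that cannot be interpolated.
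This replaces the cut elimination, the theory of distributive polyposets, and the main computation in the original proof.
The same construction gives a short proof of Chen's theorem that a continuous map between quasi-Polish spaces need not have an $\infty$-Borel image.
Both theorems are proved in full generality, from textbook facts about Boolean algebras.
\end{abstract}

\section{Introduction}

In this paper, we give simpler proofs of two central results of Chen's \emph{Borel and analytic sets in locales} \cite{Chen}.

\defn{Locale theory} replaces a topological space by its lattice of open sets.
Chen develops descriptive set theory in this setting, taking the \defn{$\kappa$-Borel sets} of a locale to be the elements of a $\kappa$-complete Boolean algebra freely generated by its open sets.
Here $\kappa$ is an infinite regular cardinal or $\infty$, and the classical theory is the case $\kappa=\omega_1$.
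The algebraic foundation of this theory is an interpolation theorem, from which Chen derives the localic theorems of Lusin, Novikov, and Lusin--Suslin, together with their ordered versions.
Its counterpart is a negative result: Borel images need not exist, however large $\kappa$ is.

\subsection{Overview of results}

We say \defn{$\kappa$-ary} for ``of size $<\kappa$'', including the empty case; $\infty$-ary means set-sized.
A \defn{$(\kappa,\kappa)$-frame} is a poset with $\kappa$-ary meets and joins, in which binary meets distribute over $\kappa$-ary joins and binary joins distribute over $\kappa$-ary meets.
A \defn{homomorphism} preserves $\kappa$-ary meets and joins.

Let $I,J$ be disjoint $\kappa$-ary sets, and let $f_i:A\to B_i$ ($i\in I$) and $g_j:A\to C_j$ ($j\in J$) be homomorphisms of $(\kappa,\kappa)$-frames.
A \defn{bilax cocone} is a $(\kappa,\kappa)$-frame $E$ with homomorphisms $h_0:A\to E$, $h_i:B_i\to E$, and $h_j:C_j\to E$ such that
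\[
h_i\circ f_i\le h_0\le h_j\circ g_j \qquad\text{for all $i,j$}.
\]
The universal such cocone is the \defn{bilax pushout}.
Our main goal is the following theorem, stated in the most general form given in \cite[\S2.12]{Chen}.

\begin{theorem}[interpolation]
\label{thm:interp}
Let $D$ be the bilax pushout of the $f_i$ and $g_j$.
Suppose that $a^L,a^R\in A$, $b_i^L,b_i^R\in B_i$, and $c_j^L,c_j^R\in C_j$ have images in $D$ satisfying
\begin{equation*}
\tag{$*$}
a^L\wedge\bigwedge_i b_i^L\wedge\bigwedge_j c_j^L\;\le\; a^R\vee\bigvee_i b_i^R\vee\bigvee_j c_j^R.
\end{equation*}
Then there exist $a_i^L,a_j^R\in A$ such that, for all $i,j$,
\begin{equation*}
\tag{$\dagger$}
a^L\wedge\bigwedge_i a_i^L\le a^R\vee\bigvee_j a_j^R,\qquad
b_i^L\le f_i(a_i^L)\vee b_i^R,\qquad
c_j^L\wedge g_j(a_j^R)\le c_j^R.
\end{equation*}
\end{theorem}

The lemma on regular open sets that we use for this also gives the negative result \cite[\S4.4]{Chen}.

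\begin{theorem}[Borel $\subsetneq$ analytic]
\label{thm:image}
Let $Y$ be the quasi-Polish space of binary relations on $\N$, let $X$ be that of binary relations with a chosen infinite descending sequence, and let $f:X\to Y$ be the projection.
For no $\omega_1\le\kappa\le\infty$ is there a least $\kappa$-Borel set of the locale $Y$ whose preimage is all of $X$.
\end{theorem}

As a by-product, the free functor from $\kappa$-complete to $\lambda$-complete Boolean algebras fails to preserve injections whenever $\omega_1\le\kappa<\lambda$ (Corollary~\ref{cor:mono}).
This is stated in \cite{Chen} for $\kappa=\omega_1$ and $\lambda=(2^{\aleph_0})^+$.

\subsection{Earlier work}

The only previous proof of Theorem~\ref{thm:interp} known to us is Chen's, which has three stages \cite[\S\S2.10--2.12]{Chen}.
The first is cut elimination for an infinitary sequent calculus.
The second is a saturation theorem for a class of presentations called distributive polyposets.
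The third is a long computation showing that ($\dagger$) defines such a presentation; there one must cut on infinitely many elements at once, drawn from all three kinds of algebras $A,B_i,C_j$.

We need none of these stages.
We first embed each algebra, separately, into a Boolean algebra.
The three kinds of algebras can then be treated alike, and the only thing to check is a single join in a single coordinate.
The computation shrinks to the one displayed inequality in the proof of Lemma~\ref{lem:split}.

The ingredients have a long history.
\begin{itemize}
\item
The case of two Boolean algebras over a third is due to LaGrange \cite{LaGrange}, in the form of the strong amalgamation property.

\item
Building a model from inseparable data is the method of \defn{consistency properties}; see Keisler \cite{Keisler}.
Boolean-valued models were obtained in this way by Mansfield \cite{Mansfield}.
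Santiago Su\'arez and Viale \cite{SV} use them to prove Craig interpolation for $L_{\infty\omega}$, and Iovino \cite[\S3]{Iovino} gives an inseparability proof of positive interpolation for countable propositional formulas.
These interpolation results concern a pair of formulas, whereas Theorem~\ref{thm:interp} allows infinitely many algebras with no bound on their presentations.

\item
Taking a join in one coordinate and meets in the others, as in Lemma~\ref{lem:split}, is the splitting step in the classical proof of Novikov's theorem; see \cite[28.5]{Kechris}.

\item
The embedding into a Boolean algebra (Lemma~\ref{lem:funayama}) is due to Funayama \cite{Funayama}.
We include a proof, following Gr\"atzer \cite{Gratzer}; see Bezhanishvili--Holliday \cite{BH} for the history and another proof.
\end{itemize}

For Theorem~\ref{thm:image}, we keep Chen's map and the strategy of playing a boundedness theorem against the existence of arbitrarily large ranks.
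In \cite{Chen}, these two facts pass through the category of analytic locales, change of topology, a Baire category theorem for inverse limits, and a fiberwise cardinal collapse.
We prove both directly.
The first proof is a propositional form of the consistency-property proof of Lopez-Escobar's undefinability of well-order (see \cite{LE,Keisler}).
The second adapts Solovay's proof \cite{Solovay} of the Gaifman--Hales theorem.

\subsection{Structure of paper}

Section~\ref{sec:alg} is algebraic, and contains the whole proof of Theorem~\ref{thm:interp}.
In Section~\ref{sec:loc}, we dualize it to the separation theorems, and then prove Theorem~\ref{thm:image}.
No result of \cite{Chen} is used in any proof.

\section{Frames and Boolean algebras}
\label{sec:alg}

In this section, we prove two elementary lemmas about maps into complete Boolean algebras, and then the interpolation theorem.

A \defn{$\kappa$-Boolean algebra} is a $(\kappa,\kappa)$-frame with complements.
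A map between two such algebras that preserves finite meets and $\kappa$-ary joins also preserves complements, and is therefore a homomorphism.
When $\kappa=\infty$, we allow algebras to be proper classes, but a \emph{complete} Boolean algebra will always be a set.
We use three textbook facts (see \cite{Gratzer,Koppelberg}).
\begin{enumerate}
\item[(F1)] Every bounded distributive lattice is a bounded sublattice of a Boolean algebra.
\item[(F2)] Every Boolean algebra $B$ is a subalgebra of a complete Boolean algebra in which each nonzero element lies above a nonzero element of $B$.
\item[(F3)] The regular open sets of a topological space $Z$ form a complete Boolean algebra $\RO(Z)$, in which a meet is the interior of the intersection.
The map $U\mapsto\reg\,U:=(\overline U)^\circ$ from open sets to $\RO(Z)$ preserves finite meets and arbitrary joins.
\end{enumerate}

\subsection{Regular open sets}

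We give a poset $P$ the topology whose open sets are the lower sets.
Thus a lower set $V\subseteq U$ is dense in the lower set $U$ iff every element of $U$ lies above an element of $V$, and in that case $\reg\,V=\reg\,U$.

A monotone map $\pi$ from $P$ to a $\kappa$-Boolean algebra $B$ \defn{splits joins} if, whenever $\pi(p)\le\bigvee_k x_k$ for a $\kappa$-ary family $(x_k)_k$, there are $q\le p$ and $k$ with $\pi(q)\le x_k$.
(For the empty family, this says that $\pi(p)\ne\bot$.)

\begin{lemma}
\label{lem:ro}
If $\pi:P\to B$ splits joins, then
\[
h(x):=\reg\,\{p\in P\mid\pi(p)\le x\}
\]
defines a homomorphism $h:B\to\RO(P)$.
\end{lemma}
\begin{proof}
The lower sets $U(x):=\{p\mid\pi(p)\le x\}$ satisfy $U(\top)=P$ and $U(x\wedge y)=U(x)\cap U(y)$.
The hypothesis says that $\bigcup_k U(x_k)$ is dense in $U(\bigvee_k x_k)$.
So by (F3), $h$ preserves finite meets and $\kappa$-ary joins.
\end{proof}

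\subsection{Adjoining complements}

\begin{lemma}[Funayama]
\label{lem:funayama}
For $\kappa<\infty$, every $(\kappa,\kappa)$-frame $L$ admits an injective homomorphism into a complete Boolean algebra.
\end{lemma}
\begin{proof}
By (F1), $L$ is a bounded sublattice of a Boolean algebra, which we may take to be generated by $L$.
Let $E$ be a completion of this algebra as in (F2).
Every nonzero element of $E$ then lies above a nonzero difference $l\wedge\neg r$ with $l,r\in L$.

Let $x=\bigvee_k x_k$ be a $\kappa$-ary join in $L$.
If the join in $E$ were smaller, some nonzero difference $d=l\wedge\neg r\le x$ would be disjoint from every $x_k$.
Then $l\wedge x_k\le r$ for all $k$, so $l\wedge x\le r$ by distributivity in $L$.
This gives $d=d\wedge x=\bot$, a contradiction.

Likewise, let $x=\bigwedge_k x_k$ in $L$, and let $d=l\wedge\neg r$ be disjoint from $x$ and below every $x_k$.
Then $l\le r\vee x_k$ for all $k$, so $l\le r\vee x$, and again $d=d\wedge x=\bot$.
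Hence $x$ is also the meet in $E$.
\end{proof}

\subsection{Interpolation}

Fix the data of Theorem~\ref{thm:interp}, and assume for now that $\kappa<\infty$.
Put $S:=\{0\}\sqcup I\sqcup J$.
By Lemma~\ref{lem:funayama}, we may regard
\[
A\subseteq E_0,\qquad B_i\subseteq E_i,\qquad C_j\subseteq E_j,
\]
where the $E_s$ are complete Boolean algebras and the inclusions are homomorphisms.
For each $s\in S$, define a subset $M_s\subseteq E_0$ and a map $\phi_s:M_s\to E_s$ by
\begin{align*}
M_0&:=E_0, & \phi_0(u)&:=u,\\
M_i&:=A, & \phi_i(a)&:=f_i(a),\\
M_j&:=\{\neg a\mid a\in A\}, & \phi_j(\neg a)&:=\neg g_j(a).
\end{align*}
Each $M_s$ is closed under $\kappa$-ary meets and joins, and $\phi_s$ preserves them; for $s\in J$, this is by De~Morgan's laws.

Say that $u\in\prod_s M_s$ \defn{separates} $p\in\prod_s E_s$ if
\[
p_s\le\phi_s(u_s)\ \text{ for all $s$},\qquad\text{and}\qquad\bigwedge_s u_s=\bot\ \text{ in $E_0$}.
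\]
Let $P\subseteq\prod_s E_s$ consist of the tuples that are not separated by any $u$, ordered coordinatewise.

\begin{lemma}
\label{lem:split}
For each $t\in S$, the projection $P\to E_t$ splits joins.
\end{lemma}
\begin{proof}
Let $p\in P$, and let $p_t\le\bigvee_k x_k$ be a $\kappa$-ary cover.
Let $p^k$ be $p$ with its $t$th coordinate replaced by $p_t\wedge x_k$.
It is enough to show that some $p^k$ lies in $P$.
If none does, choose $u^k$ separating $p^k$ for each $k$, and put
\[
u_t:=\bigvee_k u^k_t\in M_t,\qquad u_s:=\bigwedge_k u^k_s\in M_s\quad\text{for $s\ne t$}.
\]
Since $\phi_t$ preserves this join and the other $\phi_s$ preserve these meets, we have $p_s\le\phi_s(u_s)$ for every $s\in S$.
Moreover,
\[
\bigwedge_s u_s=\bigvee_k\Big(u^k_t\wedge\bigwedge_{s\ne t}u_s\Big)\le\bigvee_k\bigwedge_s u^k_s=\bot.
\]
So $u$ separates $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
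First let $\kappa<\infty$.
By Lemmas~\ref{lem:ro} and~\ref{lem:split}, we have homomorphisms
\[
h_s:E_s\to\RO(P),\qquad h_s(x):=\reg\,\{q\in P\mid q_s\le x\}.
\]

We check that these restrict to a bilax cocone.
Let $t\ne0$ and $v\in M_t$.
Any $q$ with $q_t\le\phi_t(v)$ and $q_0\le\neg v$ is separated by the tuple with $v$ at $t$, $\neg v$ at $0$, and $\top$ elsewhere.
Hence $h_t(\phi_t(v))\wedge h_0(\neg v)=\bot$, that is,
\[
h_t(\phi_t(v))\le h_0(v).
\]
For $t=i$ and $v=a\in A$, this reads $h_i(f_i(a))\le h_0(a)$.
For $t=j$ and $v=\neg a$, taking complements gives $h_0(a)\le h_j(g_j(a))$.

By the universal property of $D$, the inequality ($*$) therefore holds in $\RO(P)$.
In terms of the tuple $p$ defined by
\[
p_0:=a^L\wedge\neg a^R,\qquad p_i:=b_i^L\wedge\neg b_i^R,\qquad p_j:=c_j^L\wedge\neg c_j^R,
\]
it says that $\bigwedge_s h_s(p_s)=\bot$.
If $p$ were in $P$, this meet would contain the nonempty open set $\{q\in P\mid q\le p\}$.
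So some $u$ separates $p$.
Writing $a_i^L:=u_i\in A$ and $a_j^R:=\neg u_j\in A$, and using $p_0\le u_0$, we get
\[
p_0\wedge\bigwedge_i a_i^L\wedge\bigwedge_j\neg a_j^R=\bot,\qquad
p_i\le f_i(a_i^L),\qquad
p_j\le\neg g_j(a_j^R).
\]
Moving each complemented term to the other side gives ($\dagger$).

Now let $\kappa=\infty$.
The algebra $D$ is presented by $A,B_i,C_j$ together with the relations $f_i(a)\le a\le g_j(a)$, so ($*$) has a set-sized derivation from this presentation.
Take an infinite regular $\lambda$ greater than $|I|$, $|J|$, and all arities in the derivation.
Closing the elements it mentions under the $f_i$, the $g_j$, and $\lambda$-ary meets and joins gives set-sized $(\lambda,\lambda)$-frames $A'\subseteq A$, $B_i'\subseteq B_i$, and $C_j'\subseteq C_j$.
The same derivation proves ($*$) in their bilax pushout as $(\lambda,\lambda)$-frames.
The case already proved now gives ($\dagger$), with interpolants in $A'$.
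\end{proof}

\section{Analytic sets and locales}
\label{sec:loc}

In this section, we pass to the dual point of view.
Following \cite{Chen}, a \defn{positive $\kappa$-Borel locale} $X$ is given by a $(\kappa,\kappa)$-frame $\B^+_\kappa(X)$, and a \defn{$\kappa$-Borel locale} by a $\kappa$-Boolean algebra $\B_\kappa(X)$.
A map $f:X\to Y$ is a homomorphism $f^*$ in the opposite direction, and $f\le g$ means that $f^*\le g^*$ pointwise.
A locale is \defn{empty} if $\top=\bot$ in its algebra.

\subsection{Separation theorems}

Given maps $f_i:Y_i\to X$ and $g_j:Z_j\to X$ of positive $\kappa$-Borel locales, the dual of the bilax pushout is the \defn{bilax pullback}.
It is the locale of tuples $(x,(y_i)_i,(z_j)_j)$ with $f_i(y_i)\le x\le g_j(z_j)$ for all $i,j$.
The next two statements are the separation theorems of \cite[\S4.2]{Chen}, with each analytic set represented by a map onto it.

\begin{corollary}[ordered Novikov separation]
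\label{cor:ordered}
If the bilax pullback of $\kappa$-ary families of maps $f_i:Y_i\to X$ and $g_j:Z_j\to X$ is empty, then there are $U_i,V_j\in\B^+_\kappa(X)$ with $f_i^*(U_i)=\top$, $g_j^*(V_j)=\bot$, and $\bigwedge_i U_i\le\bigvee_j V_j$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:interp} with $\top$ for every element on the left of ($*$) and $\bot$ for every element on the right.
\end{proof}

\begin{corollary}[Novikov separation]
If a $\kappa$-ary family of maps $f_i:Y_i\to X$ of $\kappa$-Borel locales has empty fiber product, then there are $U_i\in\B_\kappa(X)$ with $f_i^*(U_i)=\top$ and $\bigwedge_i U_i=\bot$.
\end{corollary}
\begin{proof}
A bilax pushout of $\kappa$-Boolean algebras is generated by complemented elements, so it is Boolean.
Applying $h_i\circ f_i^*\le h_0$ to an element and to its complement gives equality.
The bilax pushout is therefore the ordinary pushout, and we may take $J=\emptyset$ in Corollary~\ref{cor:ordered}.
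\end{proof}

\subsection{Ill-founded relations}

Let $f:X\to Y$ be as in Theorem~\ref{thm:image}.
The frame of opens of $Y$ is freely generated by elements $r_{mn}$ for $m,n\in\N$, read ``$m\mathrel{R}n$''.
That of $X$ has further generators $e_{kn}$, read ``the $k$th term of the sequence is $n$'', subject to
\begin{equation}
\label{eq:desc}
\bigvee_n e_{kn}=\top,\qquad
e_{km}\wedge e_{kn}=\bot\ \ (m\ne n),\qquad
e_{k+1,m}\wedge e_{kn}\le r_{mn}.
\end{equation}
(Countably presented locales are the same as quasi-Polish spaces, by Heckmann \cite{Heckmann}; we only need the presentations.)
For $\omega_1\le\kappa\le\infty$, the algebras $\B_\kappa(Y)$ and $\B_\kappa(X)$ are the $\kappa$-Boolean algebras with these same presentations, and $f^*(r_{mn})=r_{mn}$.

For ordinals $\alpha<\kappa$, define recursively in $\B_\kappa(Y)$
\[
\rho_n^\alpha:=\bigwedge_{\beta<\alpha}\bigvee_m\big(r_{mn}\wedge\rho_m^\beta\big),\qquad
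\rho^\alpha:=\bigvee_n\rho_n^\alpha.
\]
We read $\rho_n^\alpha$ as ``$n$ has rank at least $\alpha$''.
These elements decrease as $\alpha$ increases.

\begin{proposition}[boundedness]
\label{prop:bounded}
Let $\omega_1\le\kappa\le\infty$ and $b\in\B_\kappa(Y)$.
Then $f^*(b)=\top$ iff $\rho^\alpha\le b$ for some $\alpha<\kappa$.
\end{proposition}
\begin{proof}
($\Longleftarrow$)
By induction on $\alpha$, we have $e_{kn}\le f^*(\rho_n^\alpha)$ for all $k,n$, since for each $\beta<\alpha$,
\[
e_{kn}=\bigvee_m(e_{k+1,m}\wedge e_{kn})\le\bigvee_m\big(r_{mn}\wedge f^*(\rho_m^\beta)\big).
\]
Hence $f^*(\rho^\alpha)\ge\bigvee_n e_{0n}=\top$.

($\Longrightarrow$)
Suppose that $\rho^\alpha\not\le b$ for all $\alpha<\kappa$.
We will find a solution of \eqref{eq:desc}, in a nontrivial complete Boolean algebra, at which $b$ takes the value $\bot$.
This shows that $f^*(b)\ne\top$.
We may assume $\kappa<\infty$: otherwise, $b$ is given by a $\lambda$-ary term for some uncountable regular $\lambda$, and we work in $\B_\lambda(Y)$ instead.

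Put
\[
N_n:=\{c\in\B_\kappa(Y)\mid c\wedge\rho_n^\alpha=\bot\text{ for some }\alpha<\kappa\}.
\]
Since $\kappa$ is regular and uncountable, the following hold.
\begin{enumerate}
\item[(i)] Each $N_n$ is a lower set closed under $\kappa$-ary joins.
\item[(ii)] For some $n$, we have $\neg b\notin N_n$.
Otherwise a single $\alpha$ would work for all $n$, giving $\rho^\alpha\le b$.
\item[(iii)] If $c\notin N_n$, then $c\wedge r_{mn}\notin N_m$ for some $m$.
Otherwise a single $\alpha$ would work for all $m$, giving $c\wedge\rho_n^{\alpha+1}\le\bigvee_m(c\wedge r_{mn}\wedge\rho_m^\alpha)=\bot$.
\end{enumerate}
Let $P$ consist of the pairs $(c,s)$, where $s=(s_0,\dots,s_l)$ is a nonempty finite sequence in $\N$ and
\[
c\le\neg b\wedge\bigwedge_{k<l}r_{s_{k+1}s_k},\qquad c\notin N_{s_l}.
\]
Put $(c',s')\le(c,s)$ if $c'\le c$ and $s'$ extends $s$.
By (ii), $P\ne\emptyset$, so $\RO(P)$ is nontrivial.
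By (i), the map $(c,s)\mapsto c$ splits joins.
Lemma~\ref{lem:ro} gives a homomorphism $h:\B_\kappa(Y)\to\RO(P)$ with $h(\neg b)=\top$.

Let $V_{kn}$ be the lower set of all $(c,s)\in P$ such that $s_k$ is defined and equal to $n$.
For fixed $k$, these sets are pairwise disjoint, and their union is dense by repeated use of (iii).
Also $V_{k+1,m}\cap V_{kn}\subseteq h(r_{mn})$.
So $r_{mn}\mapsto h(r_{mn})$ and $e_{kn}\mapsto\reg\,V_{kn}$ form the required solution of \eqref{eq:desc}.
\end{proof}

\begin{lemma}
\label{lem:strict}
For each ordinal $\alpha$, the $r_{mn}$ can be given values in a nontrivial complete Boolean algebra so that $\rho^\alpha$ takes the value $\top$ and $\rho^{\alpha+1}$ takes the value $\bot$.
\end{lemma}
\begin{proof}
Let $Z:=(\alpha+1)^\N$, a product of discrete spaces.
Give $r_{mn}$ the clopen value $\{z\mid z_m<z_n\}$ in $\RO(Z)$.
We show by induction on $\beta$ that $\rho_n^\beta$ takes the clopen value $\{z\mid z_n\ge\beta\}$.

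For $\gamma<\beta$, the set $\bigcup_m\{z\mid\gamma\le z_m<z_n\}$ is dense in the clopen set $\{z\mid z_n>\gamma\}$, because a basic open set leaves some coordinate $m\ne n$ free to take the value $\gamma$.
So $\bigvee_m(r_{mn}\wedge\rho_m^\gamma)$ takes the value $\{z\mid z_n>\gamma\}$.
Intersecting over $\gamma<\beta$ completes the induction.

Finally, $\bigcup_n\{z\mid z_n\ge\alpha\}$ is dense in $Z$, while each $\{z\mid z_n\ge\alpha+1\}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
Suppose that $b\in\B_\kappa(Y)$ is least with $f^*(b)=\top$.
By Proposition~\ref{prop:bounded}, $\rho^\alpha\le b$ for some $\alpha<\kappa$, and $f^*(\rho^{\alpha+1})=\top$.
Hence $\rho^\alpha\le b\le\rho^{\alpha+1}$, contradicting Lemma~\ref{lem:strict}.
\end{proof}

\begin{corollary}
\label{cor:mono}
Let $\omega_1\le\kappa<\lambda\le\infty$.
The free functor from $\kappa$-Boolean algebras to $\lambda$-Boolean algebras takes some injective homomorphism to a non-injective one.
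\end{corollary}
\begin{proof}
Let $Q$ be the quotient of $\B_\kappa(Y)$ by the relations $\rho^\alpha=\top$ for $\alpha<\kappa$.
By Proposition~\ref{prop:bounded}, $f^*$ induces an injection $Q\to\B_\kappa(X)$.
The free $\lambda$-Boolean algebra on $Q$ is the quotient of $\B_\lambda(Y)$ by the same relations.
In this quotient $\rho^{\kappa+1}\ne\top$, by Lemma~\ref{lem:strict} with $\alpha=\kappa$.
But $\rho^{\kappa+1}$ maps to $\top$ in $\B_\lambda(X)$, by Proposition~\ref{prop:bounded}.
\end{proof}

\end{document}
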